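\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Degenerate KdV with critical and supercritical endpoints]{Existence, uniqueness and stability for a degenerate KdV equation with critical and supercritical endpoint decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
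We study the equation $u_t+(u(uu_x)_x+\mu u^3)_x=0$ for compactly supported data whose square vanishes to order $\alpha$ at the left endpoint and to order $\beta$ at the right endpoint. Hydrodynamic solutions make sense when $\alpha,\beta\in\{1,2\}\cup[3,\infty)$, and Germain, Harrop-Griffiths and Marzuola constructed them for $\alpha,\beta>3$. We determine the whole range: local existence holds for all such data if and only if $\alpha=1$ or $\alpha>3$, whatever the value of $\beta$. The solution is unique, except that for $\beta=1$ the slope at the right endpoint must be prescribed. Near the compactons whose square vanishes linearly, we obtain global solutions that converge exponentially to a compacton.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
This article concerns non-negative, compactly supported solutions of
\begin{equation}\label{QdV}
u_t+\left(u(uu_x)_x+\mu u^3\right)_x=0,\qquad u(0)=u_0,
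\end{equation}
where $\mu\in\R$. This is a Hamiltonian relative \cite{CSS} of the Rosenau--Hyman equations \cite{RH}. With $w=u^2$, it has the hydrodynamic form
\begin{equation}\label{transport}
u_t+(bu)_x=0,\qquad b=\tfrac12w_{xx}+\mu w,
\end{equation}
and where $u>0$ it is equivalent to
\begin{equation}\label{weq}
w_t+ww_{xxx}+\tfrac12w_xw_{xx}+3\mu ww_x=0.
\end{equation}
The dispersion disappears at the edge of the support, so solvability depends on the way in which $u_0$ vanishes there.

\subsection{Compactons}
For $\mu=1$ there are traveling waves $\Phi_{B,c}(x-ct)$, where
\[
\Phi_{B,c}(x)^2=c+\sqrt{4B+c^2}\,\cos(\sqrt2x)
\]
on the interval around $0$ on which the right-hand side is positive, and $\Phi_{B,c}=0$ elsewhere. If $B=0<c$, then $\Phi_{B,c}^2$ vanishes quadratically. If $B>0$ and $c\in\R$, it vanishes linearly, with slopes $\pm\sqrt{8B}$. The variational properties of these waves and the linearized flow are studied in \cite{GHM2}, and the spectral stability of the energy minimizers in \cite{HRS}. Germain, Harrop-Griffiths and Marzuola \cite{GHM} asked whether \eqref{QdV} can be solved for all data in a neighborhood of a compacton, in some topology.

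\subsection{Endpoint decay rates}
We work with the following data.

\begin{df}\label{df:type}
Let $\alpha,\beta>0$. A function $u_0\geq0$ is of \emph{type} $(\alpha,\beta)$ if it vanishes outside a bounded interval $I=(x_-,x_+)$, on which
\[
\rho:=u_0^2=(x-x_-)^\alpha(x_+-x)^\beta h(x),\qquad h\in C^\infty(I),\quad\inf h>0.
\]
We require $h$ to be smooth up to each endpoint whose exponent is at most $3$. At an endpoint with larger exponent we only ask that $|\p^kh|\lesssim_k\operatorname{dist}(x,\p I)^{-k}$ for all $k\geq0$.
\end{df}

The initial velocity $b$ belongs to $C^1(\bar I)$ exactly when $\rho\in C^3(\bar I)$, that is, when
\[
\alpha,\beta\in\cE:=\{1,2\}\cup[3,\infty).
\]

In the terminology of \cite{GHM}, exponents above $3$ are subcritical, $3$ is critical, and smaller exponents are supercritical. The main theorem of \cite{GHM} gives local existence and uniqueness when both endpoints are subcritical, which excludes all compactons. Critical and supercritical right endpoints are left open there. At a supercritical left endpoint the bicharacteristics reach infinite frequency in finite time, and \cite{GHM} regards this as evidence that singularities may form at once.

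We know of no later construction of hydrodynamic solutions beyond the subcritical range. For a Schr\"odinger analogue, Harrop-Griffiths and Marzuola \cite{HM} reached the critical rate with analytic data. In the negative direction, following \cite{ASWY}, Jeong and Oh \cite{JO} used cubic zeros to prove norm inflation and non-existence in high regularity spaces for a class of equations containing \eqref{weq}. Solutions whose support cannot move may also break down in finite time \cite{ZR,GHM}.

\subsection{Hydrodynamic solutions and the main results}
The definition in \cite{GHM} requires $u^2\in C^3(\R)$, which already forces $\alpha,\beta>3$. We ask for the same regularity, but only on the support.

\begin{df}\label{df:hydro}
A continuous function $u\geq0$ on $[0,T]\times\R$ is a \emph{hydrodynamic solution} if there are $C^1$ curves $x_-(t)<x_+(t)$ such that
\begin{itemize}
\item $u$ is positive exactly on $\Omega=\{(t,x):x_-(t)<x<x_+(t)\}$;
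\item $w_t,w_x,w_{xx},w_{xxx}$ exist in $\Omega$ and extend continuously to $\bar\Omega$;
\item \eqref{transport} holds in $\Omega$, and $\dot x_\pm=b(t,x_\pm)$.
\end{itemize}
Its \emph{right slope} is $\theta(t)=-w_x(t,x_+(t))$.
\end{df}

Since $u$, $bu$ and $u^2u_x$ vanish at $x_\pm(t)$, such a function solves \eqref{QdV} in the sense of distributions on the whole line. All compactons are included, and for $\alpha,\beta>3$ these are also solutions in the sense of \cite{GHM}.

For a smooth solution, \eqref{weq} expresses the time derivative of $w_j(t)=\p_x^jw(t,x_+(t))$ as a polynomial in $w_1,\dots,w_{j+2}$. The data therefore determine a formal Taylor series for $\theta$ at $t=0$. When $\beta=1$, we call a smooth positive function $\theta$ \emph{compatible} with $u_0$ if it has this Taylor series. By Borel's lemma there are infinitely many such functions.

\begin{thm}\label{thm:Main}
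Let $u_0$ be of type $(\alpha,\beta)$, with $\alpha,\beta\in\cE$.
\begin{enumerate}
\item[(i)] \emph{Existence.} If $\alpha=1$ or $\alpha>3$, then \eqref{QdV} has a hydrodynamic solution on $[0,T]$ for some $T>0$. If $\beta=1$, any compatible function can be prescribed as its right slope.
\item[(ii)] \emph{Uniqueness.} Two hydrodynamic solutions on $[0,T]$ with data $u_0$ coincide if $\beta\geq2$, or if $\beta=1$ and they have the same right slope.
\item[(iii)] \emph{Sharpness.} Let $\alpha\in\{2,3\}$, and let $I'\subset I$ be a compact interval of positive length. In the Fr\'echet space of smooth functions supported in $I'$, the set of $f$ for which the data $e^fu_0$ have a hydrodynamic solution on some time interval is meagre.
\end{enumerate}
\end{thm}

For hydrodynamic solutions, the question of \cite{GHM} thus has a positive answer when $B>0$ and a negative answer when $B=0$. In the first case we can follow the solutions for all time.

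\begin{thm}\label{thm:Stab}
Let $\mu=1$, $B>0$ and $c\in\R$. There are $\epsilon_0,\lambda,C>0$ with the following property. Let $u_0(Lx)=(1+f(x))\Phi_{B,c}(x)$ with $f$ smooth, and let $\theta$ be compatible with $u_0$ and constant for $t\geq1$. Suppose that
\[
\epsilon:=|L-1|+\|f\|_{C^{10}}+\|\theta-\sqrt{8B}\|_{C^5}\leq\epsilon_0.
\]
Then the solution with data $u_0$ and right slope $\theta$ exists for all $t\geq0$. There are $B',c',x_0$ with $|B'-B|+|c'-c|\leq C\epsilon$, and diffeomorphisms $X(t,\cdot)$ from the support of $\Phi_{B',c'}$ onto that of $u(t)$, such that
\[
u(t,X)X_x=\Phi_{B',c'},\qquad\|X(t,x)-x-c't-x_0\|_{C^4_x}\leq C\epsilon e^{-\lambda t}.
\]
In particular, $u(t)-\Phi_{B',c'}(\cdot-c't-x_0)$ tends to zero uniformly, at an exponential rate.
\end{thm}

\begin{rem}
The numbers $\theta(0),\dots,\theta^{(5)}(0)$ involve only ten derivatives of $f$. Hence an admissible $\theta$ exists whenever $|L-1|+\|f\|_{C^{10}}$ is small. If $L=1$ and $f$ vanishes near the right endpoint, one can take $\theta\equiv\sqrt{8B}$.
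\end{rem}

\begin{rem}
The integral of $u$ is always conserved, whereas \eqref{weq} gives
\[
\frac d{dt}\int u^2\,dx=\tfrac14\left(w_x(t,x_+)^2-w_x(t,x_-)^2\right).
\]
So $\int u^2$ flows in through a linear right endpoint and out through a linear left endpoint. The extra datum on the right parallels the extra boundary condition that the KdV equation needs on a left half-line \cite{Hol}.
\end{rem}

\begin{rem}
The theorem of \cite{GHM} also covers unbounded supports and some profiles that are not powers, which we do not revisit. We make no claim about weaker notions of solution.
\end{rem}

\subsection{Strategy of the proof}
We use the Lagrangian formulation of \cite{GHM}, but we do not flatten the degeneracy.

\step{Dissipative weights.} An increasing weight produces Kato's smoothing effect \cite{Kato,CKS}. We find a weighted Sobolev norm, independent of the solution, in which this effect controls both endpoints. At a linear left endpoint the weight must vanish fast enough to give smoothing, and slowly enough that a singular potential term has the right sign. These two requirements turn out to be compatible. The resulting spaces resemble those used for the physical vacuum in gas dynamics \cite{CS,JM}.

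\step{Construction of solutions.} Since the norm is fixed, we can use a Galerkin method in the manner of Kato and Lai \cite{KL}. When $\beta=1$ we add a boundary term to the scheme. It imposes the slope exactly and cancels the one uncontrolled term in the energy identity.

\step{Stability.} In the mass coordinate, the linearization at a compacton factors through a positive Schr\"odinger operator. A positive solution of the corresponding equation gives an explicit Lyapunov functional.

\step{Sharpness.} When $\alpha=2,3$ the flow is smoothing backward in time. Deducing non-existence from such an effect is an idea used for non-degenerate periodic equations by Tsugawa \cite{Tsu} and Roy \cite{Roy}.

\section{Some technical estimates}

Replacing $w$ by $|I|^{-3}w(t,x_-+|I|x)$ multiplies $\mu$ by $|I|^2$. We may therefore assume that $I=(0,1)$, and we write $d=x(1-x)$. From now on $\alpha,\beta\in\cE$.

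\subsection{Lagrangian coordinates}\label{sect:Lag}
Given a hydrodynamic solution, let $X(t,\cdot)\colon\bar I\to[x_-(t),x_+(t)]$ be the flow of $b$, and put $q=1/X_x$. Then $w(t,X)=q^2\rho$, and the Eulerian derivative becomes $q\p_x$. Thus
\begin{equation}\label{Bdef}
X_t=\cB(q):=\tfrac12(q\p_x)^2(q^2\rho)+\mu q^2\rho,
\end{equation}
and, as in \cite{GHM},
\begin{equation}\label{qeq}
q_t+N(q)=0,\qquad N(q):=q^2\p_x\cB(q),
\end{equation}
with $q(0)=1$. The same equations hold for any reference profile $\rho$, provided the flow starts from a diffeomorphism $X_0$ with $u_0(X_0)X_0'=\sqrt\rho$. In that case $q(0)=1/X_0'$. If $\beta=1$, the right slope is
\begin{equation}\label{slope}
\theta(t)=|\rho'(1)|\,q(t,1)^3.
\end{equation}

We call $j+\sum k_i$ the \emph{order} of a monomial $\rho^{(j)}\prod_i\p^{k_i}q$. The operator $N$ is a combination of monomials of order at most $3$, written out in Appendix~\ref{app}. For $n\geq4$,
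\begin{equation}\label{dnN}
\p^nN(q)=a_3\p^{n+3}q+a_2\p^{n+2}q+a_1\p^{n+1}q+\{\text{monomials with all }k_i\leq n\},
\end{equation}
where
\begin{equation}\label{ai}
a_3=\rho q^5,\qquad a_2=(n+\tfrac72)\rho'q^5+(5n+7)\rho q^4q_x,\qquad a_1=\tfrac12(n+3)^2\rho''q^5+\cdots.
\end{equation}
The dots stand for monomials of order at most $2$ with $j\leq1$. Likewise, replacing $q$ by $\tilde q$ one derivative at a time, starting with the highest, gives
\begin{equation}\label{diffN}
N(q)-N(\tilde q)=\sum_{i=0}^3a_i\p^i(q-\tilde q).
\end{equation}
Here \eqref{ai} holds with $n=0$, the coefficient $a_0$ has order at most $3$, and both $a_0$ and the dots may involve $\tilde q$.

\subsection{Pointwise bounds}

\begin{lem}\label{lem:Point}
For a hydrodynamic solution with data of type $(\alpha,\beta)$ we have $q\approx1$, $|q_t|\lesssim1$ and $q(t)\in C^3(I)$. Near an endpoint with exponent $a$, for $k=1,2,3$,
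\[
|\p^kq|\lesssim d^{-e_k},\qquad e_k=\begin{cases}(k+a-3)_+,&a\leq3,\\ ka/3,&a\geq3.\end{cases}
\]
Consequently all monomials of order at most $3$ are bounded.
\end{lem}

\begin{proof}
The first two bounds follow from $q_t=-qb_x(t,X)$. Interior regularity follows by differentiating $q^2=w(t,X)/\rho$ repeatedly and using $X_x=1/q$. Let $r\approx d$ be the Eulerian distance to the endpoint, so that $w\approx r^a$. Note that $e_j+e_k\leq e_{j+k}$.

If $a\geq3$, interpolation between $w$ and $w_{xxx}$ on an interval of length comparable to $r^{a/3}$ gives $|\p^kw|\lesssim wr^{-e_k}$. The same differentiation then proves the claim.

If $a\leq2$, write $w=r^ag(r)$. Taylor's formula gives $|\p^kg|\lesssim r^{-e_k}$. Put
\begin{equation}\label{Psi}
\Psi_t(r)=\Big(\int_0^r\sqrt w\Big)^{\frac2{a+2}},\qquad\text{so that}\qquad
\Psi_t'(r)=\frac{2\sqrt{g(r)}}{a+2}\Big(\int_0^1s^{\frac a2}\sqrt{g(sr)}\,ds\Big)^{-\frac a{a+2}}.
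\end{equation}
Then $\Psi_t'\approx1$ obeys the same bounds as $g$. The flow preserves $u\,dx$, so $\Psi_t(r)=\Psi_0(r_0)$, where $r_0$ is the initial distance of the particle to the endpoint. Hence $q=\Psi_t'(r)/\Psi_0'(r_0)$, and we differentiate this formula three times.

The last assertion follows from $|\rho^{(j)}|\lesssim d^{(a-j)_+}$ and $e_{3-j}\leq(a-j)_+$, where $e_0=0$.
\end{proof}

\subsection{A linear identity}
Given functions $A_1,A_2,A_3$, set
\begin{equation}\label{ASigma}
\cA=\tfrac32A_3'-A_2,\qquad\Sigma=A_3''-A_2'+A_1.
\end{equation}
Integration by parts gives
\begin{equation}\label{IBP}
\begin{aligned}
\int V(A_3V'''+A_2V''+A_1V')&=\int\left(\cA V'^2-\tfrac12\Sigma'V^2\right)\\
&\quad+\Big[A_3(VV''-\tfrac12V'^2)+(A_2-A_3')VV'+\tfrac12\Sigma V^2\Big].
\end{aligned}
\end{equation}

\subsection{Function spaces}
In this subsection and in Section~\ref{sect:q} we assume that $\alpha=1$ or $\alpha>3$.

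If $\alpha=1$, let $\ell=x$ and $n=9$. If $\alpha>3$, let $\ell=x^{(\alpha-1)/2}$, and let $n\geq9$ be a large odd integer. Define $\sigma$ by $x^\sigma=\ell^{2n-8}$. Then
\begin{equation}\label{window}
\tfrac32\sigma>\alpha(n+2),\qquad\text{and}\qquad1<\sigma<n+\tfrac52\quad\text{if }\alpha=1.
\end{equation}
Indeed, $\sigma=10$ in the first case, and $\frac32(\alpha-1)>\alpha$ in the second.

Put $\omega=x^\sigma h^{2(n+2)/3}$. Fix a smooth function $\omega_0\geq0$ on $I$, not identically zero, which vanishes near $1$. Near $0$ we take $\omega_0=0$ if $\alpha=1$, and $\omega_0=\ell^{-8}$ if $\alpha>3$. Let $\X$ be the Hilbert space of $Z\in H^n_{\rm loc}((0,1])$ with finite norm $\|Z\|$ for the inner product
\[
\langle Z,\phi\rangle=\int_I\left(\omega\,\p^nZ\,\p^n\phi+\omega_0Z\phi\right)dx.
\]
If $\beta>3$, we also require that $\p^jZ(1)=0$ for $j<n$.

\begin{lem}\label{lem:Emb}
The space $\X$ embeds in $H^4(I)$, and hence compactly in $C^3(\bar I)$. Moreover,
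\begin{equation}\label{Emb}
\|\ell^{k-4}\p^kZ\|_{L^2}\lesssim\|Z\|\quad(4\leq k\leq n),\qquad
\|\ell^{k-3}\p^kZ\|_{L^\infty}\lesssim\|Z\|\quad(3\leq k<n).
\end{equation}
If $\alpha>3$, both bounds hold down to $k=0$. If $\beta>3$, then $\|(1-x)^{k-n}\p^kZ\|_{L^2(1/2,1)}\lesssim\|Z\|$ for $k\leq n$.
\end{lem}

\begin{proof}
Away from $0$ the norm controls $H^n$. The $L^2$ bounds for $\alpha=1$, and the last assertion, are Hardy's inequality. For $\alpha>3$, cover a neighborhood of $0$ by consecutive intervals $(x,x+\ell(x))$. On each of them $\ell$ is comparable to a constant, and
\[
\|\ell^k\p^kZ\|_{L^2}\lesssim\|Z\|_{L^2}+\|\ell^n\p^nZ\|_{L^2}.
\]
We multiply by $\ell^{-4}$, square and sum. The pointwise bounds follow from Sobolev's inequality on such intervals, together with $H^4\subset C^3$.
\end{proof}

Let $\cD$ be the space of $Z\in\X\cap C^\infty(I)$ with the following properties: $Z$ is smooth up to each endpoint with exponent at most $3$; it is smooth and flat at $0$ if $\alpha>3$; and $|\p^kZ|\lesssim_k(1-x)^{n-k}$ near $1$ for all $k$ if $\beta>3$. The next lemma supplies the Galerkin basis.

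\begin{lem}\label{lem:Riesz}
For $\psi\in C_c^\infty(I)$, the vector $\phi_\psi\in\X$ representing $Z\mapsto\int Z\psi$ belongs to $\cD$. If $\beta=1$, so does the vector $\phi_j$ representing $Z\mapsto\p^jZ(1)$, for $0\leq j<n$. In that case
\begin{equation}\label{RieszTrace}
\p^n\phi_\psi(1)=0,\qquad\p^n\phi_j(1)=0\quad(j\leq n-2),\qquad\omega(1)\p^n\phi_{n-1}(1)=1.
\end{equation}
\end{lem}

\begin{proof}
Each of these vectors solves $-\p^n(\omega\p^n\phi)+\omega_0\phi=\psi$ or $0$ in $I$. So it is smooth in $I$, and $\omega\p^n\phi$ is a polynomial near $1$. This gives the required behavior at $1$.

If $\beta=1$, test against the $n$-fold primitive, starting from $0$, of a function supported near $1$. We find that near $1$
\[
\p^n\phi_\psi=0,\qquad\omega\p^n\phi_j=\frac{(1-x)^{n-1-j}}{(n-1-j)!},
\]
which proves \eqref{RieszTrace}. If $\alpha=1$, the reflected argument shows that $\phi$ is a polynomial near $0$.

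Now let $\alpha>3$. Fix $M>0$, put $\chi=(x+\varepsilon)^{-M}$, and set
\[
\Theta=\sum_{k=0}^n\int\chi^2\ell^{2k-8}|\p^k\phi|^2.
\]
We have $\langle\phi,\chi^2\phi\rangle=O(1)$, uniformly in $\varepsilon$. The interpolation in Lemma~\ref{lem:Emb} and the Leibniz rule give
\[
\Theta\lesssim1+\int\chi^2\left(\omega|\p^n\phi|^2+\omega_0\phi^2\right)
\lesssim1+\sum_{k<n}\int\frac\ell x\,\chi^2\,|\ell^{k-4}\p^k\phi|\,|\ell^{n-4}\p^n\phi|.
\]
Since $\ell/x\to0$ as $x\to0$, the part of the last integral near $0$ can be absorbed, and $\Theta=O(1)$. Thus $\phi$ and $F=\omega\p^n\phi$ lie in $x^ML^2$ for every $M$. Near $0$ we have $\p^nF=\omega_0\phi$. Interpolation on dyadic intervals and induction give the same decay for all derivatives, so $\phi$ is flat at $0$.
\end{proof}

\section{Local existence for $q$}\label{sect:q}

\subsection{An approximate solution}
Let $S^j$ consist of the smooth functions on $I$ which are smooth up to each endpoint with exponent at most $3$, and satisfy $|\p^kf|\lesssim_kd^{j(a-3)-k}$ near each endpoint with exponent $a>3$. Viewed as a multilinear map, each monomial of $N$ sends $S^{j_1}\times\dots\times S^{j_m}$ to $S^{1+j_1+\dots+j_m}$. By induction, the formal solution $1+\sum_{j\geq1}t^jq_j$ of \eqref{qeq} has $q_j\in S^j$.

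Let $\bar q$ be its truncation at degree $j_0$. The error $E=\bar q_t+N(\bar q)$ is a polynomial in $t$ with coefficients in $S^{j_0+1}$. We fix $j_0$ so large that $S^{j_0+1}\subset\X$. If $\alpha,\beta\leq3$, we simply take $\bar q=1$.

We look for a solution $q=\bar q+Z$ with $Z\in\X$. Note that $N(q)-N(\bar q)\in\X$ whenever $Z\in\cD$.

\subsection{The boundary condition}
Suppose that $\beta=1$. By \eqref{slope}, we want
\[
q(t,1)=\gamma(t):=\big(\theta(t)/|\rho'(1)|\big)^{1/3}.
\]
Write $z_j=\p^jq(t,1)$. As $\rho(1)=0$, the value of $\p^jN(q)$ at $x=1$ is a polynomial
\begin{equation}\label{Nj}
N_j(z)=(j+\tfrac72)\rho'(1)z_0^5z_{j+2}+\{\text{a polynomial in }z_0,\dots,z_{j+1}\}.
\end{equation}
Define $P_0=z_0$ and $P_{i+1}=-\sum_jN_j\,\p P_i/\p z_j$. By induction,
\[
P_i=c_iz_0^{5i}z_{2i}+\{\text{a polynomial in }z_0,\dots,z_{2i-1}\},\qquad c_i>0.
\]
For a formal solution, $P_i$ is $\p_t^iq(t,1)$. The Lagrangian change of variables is valid for formal power series. Writing $n=2k_0+1$, compatibility therefore implies that at $t=0$
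\begin{equation}\label{compat}
P_i(z(t))=\gamma^{(i)}(t),\qquad0\leq i\leq k_0.
\end{equation}
Define $\Gamma=\Gamma(t,z_0,\dots,z_n)$ by
\begin{equation}\label{Gamma}
\sum_{j\leq n-2}N_j\frac{\p P_{k_0}}{\p z_j}+c_{k_0}z_0^{5k_0}\,\Gamma=-\gamma^{(k_0+1)}(t),
\end{equation}
and put $G(t,Z)=\omega(1)(\Gamma-N_{n-1})$, evaluated at $q=\bar q+Z$. Both $\Gamma$ and $N_{n-1}$ are affine in $(z_n,z_{n+1})$. Hence, for small $Z\in\cD$ and $V=\p^nZ$,
\begin{equation}\label{Gexp}
G(t,Z)=G(t,0)-(n+\tfrac52)(\omega\rho'q^5V_x)(1)+O\big(\|Z\|+|V(1)|\big).
\end{equation}
If $\beta\neq1$, we set $G=0$.

\subsection{The energy estimate}

\begin{prop}\label{prop:Energy}
There are $T_0,\delta,\eta>0$ such that, for $0\leq t\leq T_0$ and $Z\in\cD$ with $\|Z\|\leq\delta$, the functions $q=\bar q+Z$ and $V=\p^nZ$ satisfy
\[
\langle N(q)-N(\bar q),Z\rangle+G(t,Z)V(1)\geq\eta\int\omega\frac\rho dV_x^2-C\|Z\|^2-CG(t,0)^2.
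\]
If $\bar q=1$, there is no restriction on $t$. The constants depend on $\gamma$ only through a bound for its $C^{k_0+1}$ norm.
\end{prop}

\begin{proof}
Taking $T_0$ and $\delta$ small makes $|q-1|+d|q_x|$ as small as we wish. For $k\leq3$, the derivative $\p^kq$ is bounded near an endpoint with exponent at most $3$, and is $O(d^{-k})$ near any other endpoint. By \eqref{dnN},
\[
\p^n\big(N(q)-N(\bar q)\big)=a_3V'''+a_2V''+a_1V'+\mathcal R,
\]
with $a_i$ as in \eqref{ai}.

\step{The remainder.} The function $\mathcal R$ is a sum of terms $F\prod_{i=1}^m\p^{k_i}Z$, where
\[
m\geq1,\qquad n\geq k_1\geq k_2\geq\cdots,\qquad|k|:=\sum k_i\leq n+3.
\]
In particular $k_2<n$. The coefficient $F$ is built from $\rho$ and $\bar q$, and is bounded except near an endpoint with exponent $a>3$. There
\[
|F|\lesssim d^{\,a-(n+3-|k|)}\lesssim d^{-(n-|k|)_+}.
\]
We estimate the first factor in $L^2$ and the others in $L^\infty$. Away from $0$ this gives the bound $C\|Z\|$, where for $\beta>3$ we use the last part of Lemma~\ref{lem:Emb}.

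Near $0$ we use \eqref{Emb}, and can afford to lose $n-4$ powers of $\ell$. If $\alpha=1$, the loss is $(k_1-4)_++\sum_{i\geq2}(k_i-3)_+$. This is at most $n-4$ if the sum vanishes, and at most $|k|-7\leq n-4$ otherwise. If $\alpha>3$, then $\ell\leq x$, and the loss is at most
\[
(n-|k|)_++|k|-4-3(m-1)\leq n-4.
\]
Thus $\|\omega^{1/2}\mathcal R\|_{L^2}\lesssim\|Z\|$.

\step{The principal terms.} We apply \eqref{IBP} with $A_i=\omega a_i$. By the choice of $\omega$ and \eqref{window},
\[
\cA=\omega\rho q^5\left(\frac{\frac32\sigma-\alpha(n+2)}x+\frac{\beta(n+2)}{1-x}-(5n-\tfrac12)\frac{q_x}q\right)\gtrsim\omega\frac\rho d.
\]
We have $|\Sigma'|\lesssim\omega$, except near $0$ when $\alpha=1$. In that case $A_3=x^{\sigma+1}f_3$, $A_2=x^\sigma f_2$ and $A_1=x^\sigma f_1$, where $f_i$ is bounded in $C^i$ and $f_2(0)=(n+\frac72)f_3(0)$. Therefore
\[
-\Sigma'=f_3(0)\,\sigma(\sigma-1)(n+\tfrac52-\sigma)\,x^{\sigma-2}+O(x^{\sigma-1}),
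\]
which is positive near $0$ by \eqref{window}. In all cases $-\Sigma'\geq-C\omega$.

\step{The boundary terms.} These vanish at $0$, and also at $1$ if $\beta\geq3$. If $\beta=2$, only $\frac12\Sigma(1)V(1)^2$ remains, and \eqref{ai} gives
\begin{equation}\label{Sigma1}
\Sigma(1)=\left(1-(n+\tfrac72)+\tfrac12(n+3)^2\right)(\omega\rho''q^5)(1)=\tfrac12(n+2)^2(\omega\rho''q^5)(1)>0.
\end{equation}
If $\beta=1$, the boundary term is $(n+\frac52)(\omega\rho'q^5VV_x)(1)+O(V(1)^2)$. By \eqref{Gexp}, its sum with $G(t,Z)V(1)$ is
\[
O\big(V(1)^2+\|Z\|^2+G(t,0)^2\big).
\]
In this case $\cA\gtrsim1$ near $1$, so we absorb $V(1)^2$ by the trace inequality
\[
V(1)^2\leq\varepsilon\int_{1/2}^1V_x^2+C_\varepsilon\|Z\|^2.
\]

\step{The term containing $\omega_0$.} If $\alpha=1$, then $\omega_0$ has compact support, and this term is $O(\|Z\|^2)$. If $\alpha>3$, we use \eqref{diffN} and apply \eqref{IBP} to $Z$ with $A_i=\omega_0a_i$. There are no boundary terms, and
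\[
|\cA|\lesssim x^{\alpha-1}\ell^{-8}=\ell^{-6},\qquad|\Sigma'|+|\omega_0a_0|\lesssim\ell^{-8}.
\]
By \eqref{Emb}, the term is again $O(\|Z\|^2)$.
\end{proof}

\subsection{Construction of solutions}

\begin{prop}\label{prop:Exist}
Let $Z_0\in\X$ with $\|Z_0\|\leq\delta/2$. If $\beta=1$, assume that $1+Z_0$ satisfies \eqref{compat} at $t=0$. Then for some $T>0$ there is a solution $q=\bar q+Z$ of \eqref{qeq} on $[0,T]$, with $Z(0)=Z_0$, such that $Z$ is bounded in $\X$ and continuous in $C^3(\bar I)$. If $\beta=1$, then \eqref{compat} holds on $[0,T]$.
\end{prop}

\begin{proof}
Choose a sequence $\psi_i\in C_c^\infty(I)$ that is dense in $L^2$. Let $\X_l\subset\cD$ be the span of $\phi_{\psi_1},\dots,\phi_{\psi_l}$, together with $\phi_0,\dots,\phi_{n-1}$ if $\beta=1$. We seek $q_l=\bar q+Z_l$, with $Z_l(t)\in\X_l$, such that
\begin{equation}\label{Galerkin}
\langle\p_tq_l+N(q_l),\phi\rangle+G(t,Z_l)\,\p^n\phi(1)=0\qquad\text{for all }\phi\in\X_l.
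\end{equation}
We take $Z_l(0)$ to be the orthogonal projection of $Z_0$. Since
\[
\p_tq_l+N(q_l)=\p_tZ_l+E+N(q_l)-N(\bar q)\in\X,
\]
this is an ordinary differential equation with a smooth vector field. Taking $\phi=Z_l$ and applying Proposition~\ref{prop:Energy}, we find that as long as $\|Z_l\|\leq\delta$,
\begin{equation}\label{Apriori}
\frac d{dt}\|Z_l\|^2+2\eta\int\omega\frac\rho d|\p^{n+1}Z_l|^2\leq C\left(\|Z_l\|^2+\|E\|^2+G(t,0)^2\right).
\end{equation}
So $Z_l$ exists, with $\|Z_l\|\leq\delta$, on an interval $[0,T]$ independent of $l$.

Taking $\phi=\phi_{\psi_i}$ and using \eqref{RieszTrace} gives
\begin{equation}\label{weak}
\int\big(\p_tq_l+N(q_l)\big)\psi_i\,dx=0,\qquad i\leq l.
\end{equation}
Thus each $\int Z_l\psi_i$ is Lipschitz in $t$, uniformly in $l\geq i$. The $Z_l$ take values in a compact subset of $C^3(\bar I)$, whose points these functionals separate. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];C^3(\bar I))$, and hence weakly in $\X$ at each time. By \eqref{weak}, the limit solves \eqref{qeq}, and its initial value is $Z_0$.

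Finally, let $\beta=1$. Taking $\phi=\phi_j$ in \eqref{Galerkin}, we see that the boundary values of $q_l$ satisfy
\[
\dot z_j=-N_j\quad(j\leq n-2),\qquad\dot z_{n-1}=-\Gamma.
\]
By the definition of $P_i$ and \eqref{Gamma}, the differences $y_i=P_i(z)-\gamma^{(i)}$ solve $\dot y_i=y_{i+1}$ for $i<k_0$, and $\dot y_{k_0}=0$. They vanish initially, because the projection onto $\X_l$ preserves $z_0,\dots,z_{n-1}$. So $q_l$ satisfies \eqref{compat} on $[0,T]$. This passes to the weak limit, as it involves only $z_0,\dots,z_{n-1}$.
\end{proof}

\section{Existence and uniqueness of solutions to \eqref{QdV}}

\subsection{Existence}\label{sect:Ex}
Let $q$ be given by Proposition~\ref{prop:Exist} with $Z_0=0$. Every monomial of order at most $3$ is continuous on $[0,T]\times\bar I$. Indeed, $q$ is $C^3$ up to an endpoint with exponent at most $3$, and the monomial is $O(d^{a-3})$ at an endpoint with exponent $a>3$. Set
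\[
X(t,x)=x+\int_0^t\cB(q)\,ds.
\]
By \eqref{qeq} we have $X_x=1/q$, so $X(t,\cdot)$ is a diffeomorphism onto an interval $[x_-(t),x_+(t)]$. Define $u(t,X)=q\sqrt\rho$, and $u=0$ outside this interval.

For $k\leq3$, the function $(\p_x^kw)(t,X)=(q\p_x)^k(q^2\rho)$ is continuous up to the boundary. In particular $X_t=b(t,X)$. Since $u(t,X)X_x$ is independent of $t$, equation \eqref{transport} holds, and \eqref{weq} shows that $w_t$ is continuous up to the boundary. If $\beta=1$, the right slope is $\theta$ by \eqref{slope} and \eqref{compat}. This proves Theorem~\ref{thm:Main}(i).\qed

\subsection{Uniqueness}
Let $q,\tilde q$ correspond to two solutions as in Theorem~\ref{thm:Main}(ii), and put $Z=q-\tilde q$. If $\beta=1$, then $Z(t,1)=0$ by \eqref{slope}. We use the weight
\[
\zeta=x^{2\alpha}h^{4/3}q^{-1/3}.
\]
The bounds of Lemma~\ref{lem:Point} apply to $q$, $\tilde q$ and $h$. In particular $|\zeta_t|\lesssim\zeta$, and the coefficient $a_0$ in \eqref{diffN} is bounded. We apply \eqref{IBP} to $Z$ with $A_i=\zeta a_i$, for which
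\[
\cA=\zeta\rho q^5\left(\frac\alpha x+\frac{2\beta}{1-x}\right)\geq0.
\]

The boundary terms tend to zero at $0$. At $1$ they are $O(d^{\beta/3})$ if $\beta\geq3$. They have a non-negative limit if $\beta=2$, by \eqref{Sigma1} with $n=0$ and $\zeta$ in place of $\omega$. They tend to zero if $\beta=1$, because $Z(t,1)=0$ and $Z_x$, $Z_{xx}$, $\Sigma$ are bounded near $1$.

We claim that
\begin{equation}\label{Uclaim}
\int\left(\cA Z_x^2-\tfrac12\Sigma'Z^2\right)\geq-C\int\zeta Z^2.
\end{equation}
Lemma~\ref{lem:Point} gives $|\Sigma'|\lesssim\zeta$ away from $0$, and also near $0$ if $\alpha\geq3$. For $\alpha=1,2$, let $\kappa(t)\approx1$ be the limit of $x^{-3\alpha}A_3$ at $0$.

If $\alpha=1$, then $\Sigma'=(6-7)\kappa+O(x)$ is negative near $0$, and \eqref{Uclaim} follows.

If $\alpha=2$, the leading terms of $A_3,A_2,A_1$ are $\kappa x^6$, $7\kappa x^5$, $9\kappa x^4$. Hence $\frac12\Sigma'=8\kappa x^3+O(x^4)$, and the leading term of $\cA$ is $2\kappa x^5$. Expanding $\int\cA(Z_x+2Z/x)^2\geq0$, and noting that $\cA Z^2/x$ vanishes at both endpoints, we get
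\[
\int\cA Z_x^2\geq\int\left(2\Big(\frac\cA x\Big)'-\frac{4\cA}{x^2}\right)Z^2=\int\big(8\kappa x^3+O(x^4)\big)Z^2.
\]
The terms in $x^3$ cancel, and \eqref{Uclaim} follows because $\zeta\approx x^4$.

We conclude that $\frac d{dt}\int\zeta Z^2\leq C\int\zeta Z^2$, so $q=\tilde q$. By \eqref{Bdef} the two flows agree, and hence so do the solutions. This proves Theorem~\ref{thm:Main}(ii).\qed

\section{Stability of compactons}

\subsection{A Lyapunov functional}
Let $\rho$ be the square of a compacton with $B>0$, rescaled to $I=(0,1)$. Then $\mu>0$, $\alpha=\beta=1$ and $N(1)=0$. Let $\theta_*=|\rho'(1)|$, and let $\cL$ be the linearization of $N$ at $q=1$.

We introduce the mass coordinate $dm=\sqrt\rho\,dx$. By Appendix~\ref{app},
\begin{equation}\label{massform}
\rho_{mm}=-\frac{\theta_*^2}{2\rho^2}-\mu,\qquad
\cL Z=\rho^{-1/2}\p_m\Big(\rho^2\big(\p_m^2-\theta_*^2\rho^{-3}\big)(\rho Z)\Big).
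\end{equation}

\begin{lem}\label{lem:Lyap}
There is a weight $\Lambda\approx x^{5/2}$ such that every $Z\in C^3(\bar I)$ with $Z(1)=0$ satisfies
\[
\int\Lambda Z\,\cL Z\,dx\gtrsim\int\Lambda(Z^2+Z_x^2)\,dx.
\]
\end{lem}

\begin{proof}
By \eqref{massform}, $\rho_m=\rho'/\sqrt\rho$ solves the equation $Y_{mm}=\theta_*^2\rho^{-3}Y$. Let $Y$ be the second solution, given near $x=1$ by
\[
Y=\frac{|\rho'|}{\sqrt\rho}\int_x^1\frac{\rho^{3/2}}{\rho'^2}\,dx.
\]
There it is $(1-x)^2$ times a smooth positive function. By convexity in $m$, we have $Y>0$ and $Y_m<0$ throughout $I$.

Near $0$, the same construction shows that $Y$ is a multiple of $\rho'/\sqrt\rho$ plus $x^2$ times a smooth function. The multiple is positive, as $Y$ is positive and decreasing. Therefore
\[
Y\approx x^{-1/2}(1-x)^2,\qquad-Y'/Y\approx1/d.
\]
The Wronskian $Y\rho_m-Y_m\rho$ vanishes at $x=1$, and it decreases because $\rho_{mm}<0<Y_{mm}$. So it is positive, and $\rho/Y$ increases. It follows that $K=\rho^2Y^{-3}$ satisfies
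\[
K'\geq-KY'/Y\gtrsim K/d.
\]

Put $\Lambda=\rho^2/Y$, $v=\rho Z/Y$ and $p=Y^2v_m$. The expression under $\p_m$ in \eqref{massform} is
\[
\rho^2Y^{-1}p_m=\rho(\rho Z)''-\tfrac12\rho'(\rho Z)'-\theta_*^2Z.
\]
It is bounded and vanishes at $1$, while $v$ is bounded and vanishes at $0$. Also, $Kp^2$ is $O(x^{3/2})$ near $0$ and $O((1-x)^3)$ near $1$. We may thus integrate by parts twice without boundary terms:
\[
\int\Lambda Z\,\cL Z\,dx=\int v\,(\rho^2Y^{-1}p_m)_m\,dm=-\int Kpp_m\,dm=\frac12\int K'p^2\,dx\gtrsim\int Yv_x^2\,dx.
\]
As $v(0)=0$, Hardy's inequality gives $\int x^{-5/2}v^2\lesssim\int Yv_x^2$. The lemma now follows from
\[
|Z|+|Z_x|\lesssim x^{-3/2}(1-x)|v_x|+x^{-5/2}|v|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Stab}}
We first identify the limit. Define $B'$ by $\sqrt{8B'}=\theta(1)$. With $P=\max\Phi_{B,c}^2=c+\sqrt{4B+c^2}$, the substitution $\Phi_{B,c}^2=Ps$ gives
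\[
\int\Phi_{B,c}\,dx=2\int_0^1(1-s)^{-1/2}\left(\frac{8B}{sP^3}+\frac2P\right)^{-1/2}ds.
\]
This has a positive derivative in $P$, and hence in $c$. So there is $c'=c+O(\epsilon)$ with $\int\Phi_{B',c'}=\int u_0$.

We take $\rho=\Phi_{B',c'}^2$ as the reference profile, and rescale its support to $I$. All constants below are uniform for $(B',c')$ near $(B,c)$. Let $X_0$ be the increasing map between the supports that satisfies $u_0(X_0)X_0'=\sqrt\rho$. Formula \eqref{Psi}, applied to $u_0^2$ and to $\rho$, shows that $X_0$ is smooth up to the endpoints, and that $Z_0=1/X_0'-1$ satisfies
\[
\|Z_0\|\lesssim\|Z_0\|_{C^9}\lesssim\epsilon.
\]

In the notation of Section~\ref{sect:q}, we have $n=9$, $\bar q=1$ and $E=0$, and $G(t,0)$ is a constant multiple of $\gamma^{(5)}(t)$. Moreover $\|\gamma-1\|_{C^5}\lesssim\epsilon$, and $\gamma=1$ for $t\geq1$. Suppose that $Z(j)$ is small in $\X$ and satisfies \eqref{compat}, for some integer $j\geq0$. By \eqref{Apriori}, the construction of Proposition~\ref{prop:Exist} can be carried out on all of $[j,j+1]$. It preserves \eqref{compat} and gives
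\begin{equation}\label{unit}
\sup_{[j,j+1]}\|Z\|\lesssim\|Z(j)\|+\|\gamma-1\|_{C^5([j,j+1])}.
\end{equation}
In particular $\|Z(1)\|\lesssim\epsilon$.

For $t\geq1$ we have $Z(t,1)=0$. Every nonlinear term of $N(1+Z)$ contains a factor $Z$ or $Z_x$, so
\[
|N(1+Z)-\cL Z|\lesssim\|Z\|_{C^3}\big(|Z|+|Z_x|\big).
\]
By Lemma~\ref{lem:Lyap}, there is $\lambda_0>0$ such that, as long as $\|Z\|$ stays below a fixed threshold,
\begin{equation}\label{low}
\int\Lambda Z(t)^2\,dx\lesssim\epsilon^2e^{-\lambda_0t}.
\end{equation}

By Hardy's inequality near $0$ and Rellich's theorem, a set on which $\|Z\|^2+\int\omega|\p^{10}Z|^2$ is bounded is relatively compact in $\X$. Ehrling's lemma then gives, for each $\varepsilon>0$,
\[
\|Z\|^2\leq\varepsilon\int\omega|\p^{10}Z|^2+C_\varepsilon\int\Lambda Z^2,\qquad Z\in\cD.
\]
Since $\rho\approx d$, estimate \eqref{Apriori} implies that $\frac d{dt}\|Z_l\|^2+\|Z_l\|^2\leq C\int\Lambda Z_l^2$ for $t\geq1$. We integrate over $[j,j+1]$, let $l\to\infty$, and use \eqref{low}:
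\[
\|Z(j+1)\|^2\leq e^{-1}\|Z(j)\|^2+C\epsilon^2e^{-\lambda_0j},\qquad j\geq1.
\]
For small $\epsilon_0$, induction on $j$ and \eqref{unit} show that the threshold is never reached. Thus $Z$ is global, and $\|Z(t)\|\lesssim\epsilon e^{-\lambda t}$ for some $\lambda>0$.

We recover $u$ as in Section~\ref{sect:Ex}, with $X=X_0+\int_0^t\cB(q)\,ds$. After undoing the scaling we have $\cB(1)=c'$, so that
\[
\|X_t-c'\|_{L^\infty}+\|X_x-1\|_{C^3}\lesssim\epsilon e^{-\lambda t}.
\]
Hence $X-x-c't$ converges to a constant $x_0$ at the stated rate.\qed

\section{Quadratic and cubic left endpoints}

\subsection{Backward smoothing}
Let $\alpha\in\{2,3\}$, and fix $r_0<1$ with $I'\subset(0,r_0)$. Consider a hydrodynamic solution on $[0,T]$ whose support stays longer than $r_0$. The function $R(t,r)=w(T-t,x_-(T-t)+r)$ satisfies $R(T)=u_0^2$ and
\begin{equation}\label{Req}
R_t=RR_{rrr}+\tfrac12\big(R_{rr}-R_{rr}(t,0)\big)R_r+3\mu RR_r.
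\end{equation}
Since $q\approx1$, there is $M$ such that on $[0,T]\times(0,r_0]$
\begin{equation}\label{Rbound}
M^{-1}\leq r^{-\alpha}R\leq M,\qquad|\p_r^kR|\leq M\quad(k\leq3).
\end{equation}

\begin{prop}\label{prop:Smooth}
For every $n$ we have $\|R(T)\|_{H^n(I')}\leq C(n,I',r_0,M,T,\mu)$.
\end{prop}

\begin{proof}
Put $\sigma_n=1+(\alpha-1)(n-3)$. We show by induction on $n\geq3$ that, for all $t_1>0$ and $r_1<r_0$,
\begin{equation}\label{Ind}
\int_{t_1}^T\!\int_0^{r_1}r^{\sigma_n}|\p_r^nR|^2\,dr\,dt\leq C(n,t_1,r_1,r_0,M,T,\mu).
\end{equation}
This suffices, because $R$ and, by \eqref{Req}, $R_t$ are then bounded in $L^2((t_1,T);H^n(I'))$ for every $n$. The case $n=3$ follows from \eqref{Rbound}. Assume \eqref{Ind} for some $n$.

\step{The differentiated equation.} In the sense of distributions, $V=\p_r^nR$ solves
\[
V_t=RV_{rrr}+(n+\tfrac12)R_rV_{rr}+\left(\tfrac{n^2+1}2R_{rr}-\tfrac12R_{rr}(t,0)+3\mu R\right)V_r+F,
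\]
where $F$ is a combination of products $\p_r^iR\,\p_r^jR$ with $i,j\leq n$ and $i+j\leq n+3$. As $R_{rrr}$ is bounded, the Gagliardo--Nirenberg inequality gives
\[
\int_\tau^{r_1}F^2\,dr\lesssim1+\int_\tau^{r_1}V^2\,dr,\qquad0<\tau<r_1/2.
\]
Integrating against $\tau^{\sigma_n-1}d\tau$ shows that $F$ obeys the same bound \eqref{Ind} as $V$.

\step{A change of variables.} Let $\nu=3-\alpha$, $s=\log r$ and $R=r^\alpha g$. Taylor's formula and \eqref{Req} give $|\p_s^kg|\lesssim e^{\nu s}$ for $k=1,2,3$, and $|g_t|\lesssim1$. Multiplying the equation by $r^\nu/g$, we obtain
\[
e^{\nu s}g^{-1}V_t=P(\p_s)V+(n+\tfrac12)\frac{g_s}gV_{ss}+e^{\nu s}(aV_s+F/g),
\]
where $a$ and $a_s$ are bounded, and
\[
P(z)=z\left((z-1)(z-2)+\alpha(n+\tfrac12)(z-1)+\tfrac12\alpha(\alpha-1)(n^2+1)-\nu\right).
\]
Set $U=r^{(\alpha-1)(n-2)/2}g^{(2n+1)/6}V$. The power of $g$ removes the term containing $g_sV_{ss}$, and
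\begin{equation}\label{Ueq}
e^{\nu s}\p_t(U/g)=Q(\p_s)U+e^{\nu s}(\p_sF_1+F_0).
\end{equation}
By \eqref{Ind}, the functions $U,F_0,F_1$ are bounded in $L^2(e^{\nu s}ds\,dt)$ for $t>t_1$ and $s<s_1:=\log r_1$. The polynomial $Q$ is
\[
Q(z)=\left(z-\tfrac{n-2}2\right)\left(z+\tfrac n2\right)^2\quad(\alpha=2),\qquad Q(z)=z^3+\tfrac92z^2-1\quad(\alpha=3).
\]
For $\alpha=3$ we have used $\nu=0$ to move terms of order at most one into $F_0,F_1$. In both cases $Q=z^3+Q_2z^2+Q_1z-Q_0$ with $Q_0,Q_2>0$, and $Q$ has no zero in the strip $-\nu/2\leq\operatorname{Re}z\leq0$.

\step{Regularization.} Fix $t_2>t_1$. We multiply $U$ by a time cutoff that vanishes for $t\leq t_1$ and equals $1$ for $t\geq t_2$. We then mollify in $t$, using only past times, and call the result $U^\varepsilon$. As $1/g$ is Lipschitz in $t$, Friedrichs' commutator lemma shows that $U^\varepsilon$ solves an equation of the form \eqref{Ueq} up to time $T$, with bounds uniform in $\varepsilon$. In addition, $\p_tU^\varepsilon\in L^2(e^{\nu s}ds\,dt)$.

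So, for almost every $t$, the distribution $Q(\p_s)U^\varepsilon$ is the restriction to $(-\infty,s_1)$ of an element of $H^{-1}(\R)$. Inverting $Q$ by the Fourier transform, we write $U^\varepsilon$ as an $H^2$ function plus a solution of the homogeneous equation. The latter lies in $L^2(e^{\nu s}ds)$. It therefore involves only zeros of $Q$ with real part greater than $-\nu/2$, and these have positive real part. Hence $U^\varepsilon(t)\in H^2(-\infty,s_1)$.

\step{The gain of a derivative.} Fix $s_2<s_1$. Let $\chi\geq0$ be smooth and non-increasing, equal to $1$ for $s\leq s_2$ and to $0$ near $s_1$. We pair the equation with $\chi^2U^\varepsilon$. Dropping the superscript and using \eqref{IBP},
\begin{multline*}
\frac12\frac d{dt}\int e^{\nu s}\chi^2\frac{U^2}g+\int\left(Q_2\chi^2-\tfrac32(\chi^2)'\right)U_s^2+Q_0\int\chi^2U^2\\
\leq\frac{Q_2}2\int\chi^2U_s^2+C\int_{-\infty}^{s_1}e^{\nu s}\left(U^2+F_0^2+F_1^2\right).
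\end{multline*}
We integrate in time and let $\varepsilon\to0$. This bounds $U$ in $L^2((t_2,T);H^1(-\infty,s_2))$, which gives \eqref{Ind} for $n+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}(iii)}
For an integer $M\geq1$, let $\mathcal F_M$ be the set of $f$ for which $e^fu_0$ has a solution satisfying \eqref{Rbound} with $T=1/M$. Every $f$ for which a solution exists lies in some $\mathcal F_M$.

By Proposition~\ref{prop:Smooth} and the lower bound in \eqref{Rbound}, the closure of $\mathcal F_M$ is bounded in every $C^n$. A non-empty open set is not, since a basic neighborhood restricts only finitely many derivatives. Thus each $\mathcal F_M$ is nowhere dense.\qed

\appendix
\section{Coordinate changes}\label{app}

\subsection{The equation for $q$}
Expanding \eqref{Bdef} gives
\[
\cB(q)=\rho(q^3q_{xx}+2q^2q_x^2)+\tfrac52\rho'q^3q_x+\tfrac12\rho''q^4+\mu\rho q^2.
\]
In agreement with \cite{GHM}, it follows that
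\begin{align*}
N(q)&=\rho q^5q_{xxx}+\tfrac72\rho'q^5q_{xx}+7\rho q^4q_xq_{xx}+\tfrac92\rho''q^5q_x+\tfrac{19}2\rho'q^4q_x^2\\
&\quad+4\rho q^3q_x^3+\tfrac12\rho'''q^6+\mu\rho'q^4+2\mu\rho q^3q_x.
\end{align*}
The Leibniz rule now gives \eqref{ai}, since $\binom n2+\frac72n+\frac92=\frac12(n+3)^2$.

\subsection{The mass coordinate}
Let $W=q^2\rho$, so that $q\p_x=\sqrt W\p_m$. Then $\cB=\frac12WW_{mm}+\frac14W_m^2+\mu W$, and
\begin{equation}\label{Nmass}
N(q)=\rho^{-1/2}W\p_m\cB=\tfrac12\rho^{-1/2}\p_m\left(W^2(W_{mm}+\mu)\right).
\end{equation}
If $N(1)=0$, then $\rho^2(\rho_{mm}+\mu)=\rho\rho''-\frac12\rho'^2+\mu\rho^2$ is constant, and its value at $x=1$ is $-\frac12\theta_*^2$. This is the first identity in \eqref{massform}. The second follows by linearizing \eqref{Nmass} in the direction $\delta W=2\rho Z$.

\begin{thebibliography}{99}

\bibitem{ASWY} D.~M. Ambrose, G.~Simpson, J.~D. Wright and D.~G. Yang, Ill-posedness of degenerate dispersive equations, \emph{Nonlinearity} 25 (2012), 2655--2680.

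\bibitem{CSS} F.~Cooper, H.~Shepard and P.~Sodano, Solitary waves in a class of generalized Korteweg--de Vries equations, \emph{Phys. Rev. E} 48 (1993), 4027--4032.

\bibitem{CS} D.~Coutand and S.~Shkoller, Well-posedness in smooth function spaces for moving-boundary 1-D compressible Euler equations in physical vacuum, \emph{Comm. Pure Appl. Math.} 64 (2011), 328--366.

\bibitem{CKS} W.~Craig, T.~Kappeler and W.~Strauss, Gain of regularity for equations of KdV type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 147--186.

\bibitem{GHM} P.~Germain, B.~Harrop-Griffiths and J.~L. Marzuola, Existence and uniqueness of solutions for a quasilinear KdV equation with degenerate dispersion, \emph{Comm. Pure Appl. Math.} 72 (2019), 2449--2484; arXiv:1801.00420.

\bibitem{GHM2} P.~Germain, B.~Harrop-Griffiths and J.~L. Marzuola, Compactons and their variational properties for degenerate KdV and NLS in dimension 1, \emph{Quart. Appl. Math.} 78 (2020), 1--32.

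\bibitem{HRS} S.~Hakkaev, A.~Ramadan and A.~G. Stefanov, On the stability of the compacton waves for the degenerate KdV and NLS models, arXiv:2110.03030.

\bibitem{HM} B.~Harrop-Griffiths and J.~L. Marzuola, Local well-posedness for a quasilinear Schr\"odinger equation with degenerate dispersion, arXiv:2004.04134.

\bibitem{Hol} J.~Holmer, The initial-boundary value problem for the Korteweg--de Vries equation, \emph{Comm. Partial Differential Equations} 31 (2006), 1151--1190.

\bibitem{JM} J.~Jang and N.~Masmoudi, Well-posedness for compressible Euler equations with physical vacuum singularity, \emph{Comm. Pure Appl. Math.} 62 (2009), 1327--1385.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition, arXiv:2308.15408.

\bibitem{Kato} T.~Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, in \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

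\bibitem{KL} T.~Kato and C.~Y. Lai, Nonlinear evolution equations and the Euler flow, \emph{J. Funct. Anal.} 56 (1984), 15--28.

\bibitem{RH} P.~Rosenau and J.~M. Hyman, Compactons: solitons with finite wavelength, \emph{Phys. Rev. Lett.} 70 (1993), 564--567.

\bibitem{Roy} T.~Roy, Local well-posedness and parabolic smoothing of solutions of fully nonlinear third-order equations on the torus, arXiv:2102.02689.

\bibitem{Tsu} K.~Tsugawa, Parabolic smoothing effect and local well-posedness of fifth order semilinear dispersive equations on the torus, preprint, 2017.

\bibitem{ZR} A.~Zilburg and P.~Rosenau, Loss of regularity in the $K(m,n)$ equations, arXiv:1709.03322.

\end{thebibliography}

\end{document}
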